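\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title[A degree argument for unit sphere fibrations]{A degree argument for unit sphere fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of a theorem of Asimov, Frick, Harrison, and Pegden: unit $n$-spheres cannot fiber an open set in $\R^d$ when $d \leq 2n$, nor when $d = 2n+1$ and $n \notin \{0,1,3,7\}$. Both statements come from the bidegree of a single map. We also show by example that no other pair $(n,d)$ can be excluded.
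\end{abstract}

\maketitle

\section{Motivation and statement of results}

Euclidean space can be partitioned into spheres in many ways. Conway and Croft \cite{CC} used transfinite induction to partition $\R^3$ into unit circles, Szulkin \cite{Sz} found an explicit partition into round circles of different sizes, and Bankston and Fox \cite{BF} partitioned $\R^{n+2}$ into topological $n$-spheres. The situation is more rigid when the spheres must be congruent and must vary continuously, even if they need only fill an open set.

A \emph{unit $n$-sphere} in $\R^d$ is a round sphere of radius $1$ in an affine $(n+1)$-plane. A nonempty open set $E \subset \R^d$ is \emph{fibered by unit $n$-spheres} if it is partitioned into such spheres, called fibers, so that the center and the plane of the fiber through $p$ depend continuously on $p \in E$. No smoothness is assumed. For instance, Villarceau circles of radius $1$ fiber an open solid torus in $\R^3$. Asimov, Frick, Harrison, and Pegden described this example and its analogues in $\R^7$ and $\R^{15}$, and they proved the following.

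\begin{theorem}[{\cite[Theorem 1.2]{AFHP}}]
\label{thm:main}
If a nonempty open set $E \subset \R^d$ is fibered by unit $n$-spheres, then $d \geq 2n+1$, with equality possible only for $n \in \{0,1,3,7\}$.
\end{theorem}

Their proof, the only one we know of, has three stages. They first characterize the linked pairs of unit spheres. Next they apply the Borsuk--Ulam theorem to a topological sphere constructed on the boundary of a fibered tube, which gives $d \geq 2n+1$ and, in the case of equality, linkedness of the fibers. Finally they convert linked fibers into pairwise skew affine planes and appeal to the dimension restrictions on skew fibrations \cite{OT}, which rest on Adams's theorem on vector fields on spheres.

The purpose of this note is to give a simpler proof. As in \cite{AFHP}, we enlarge one fiber slightly and consider the fibers through two antipodal points of the enlarged sphere. We then write these two fibers as graphs over the original one and \emph{subtract}. The difference is a nowhere zero map on $S^n \times S^n$, and both conclusions of the theorem can be read off from its bidegree. Linking, local trivializations, and skew fibrations are not needed.

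The only results we import are Borsuk's theorem on odd maps and the theorems of Hopf and Adams on the Hopf invariant. Some input of this depth is unavoidable, since Theorem \ref{thm:main} implies that real division algebras have dimension $1$, $2$, $4$, or $8$; see Example \ref{ex:div}.

Question 1.3 of \cite{AFHP} asks whether every $n$ occurs as a fiber dimension, and for the least possible $d$. The examples in Section \ref{sec:ex}, which play no part in the proof of Theorem \ref{thm:main}, supply the answer.

\begin{corollary}
\label{cor:min}
The least $d$ for which unit $n$-spheres fiber a nonempty open subset of $\R^d$ is $2n+1$ if $n \in \{0,1,3,7\}$, and is $2n+2$ otherwise.
\end{corollary}

\section{Proof of the main result}

Let $n \geq 1$. A continuous map $h \colon S^n \times S^n \to S^n$ has \emph{bidegree} $(\alpha,\beta)$ if the maps $h(\cdot,y)$ have degree $\alpha$ and the maps $h(x,\cdot)$ have degree $\beta$. In that case $x \mapsto h(x,x)$ has degree $\alpha+\beta$, because the diagonal is homologous to the sum of the two factors. We use two classical facts.

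\begin{enumerate}[(I)]
\item An odd continuous map $S^n \to S^n$ has odd degree (Borsuk; see \cite[Proposition 2B.6]{Hat}).
\item If a map $S^n \times S^n \to S^n$ has bidegree $(\alpha,\beta)$ with $\alpha\beta$ odd, then $n \in \{1,3,7\}$. Indeed, its Hopf construction $S^{2n+1} \to S^{n+1}$ has Hopf invariant $\pm\alpha\beta$ (Hopf; see \cite[Chapter I, \S 5]{SE}), and odd Hopf invariants occur only for these $n$ (Adams \cite{Ad}; see \cite{AA} for a short proof).
\end{enumerate}

We separate the geometry from the topology.

\begin{lemma}
\label{lem:map}
If a nonempty open set $E \subset \R^d$ is fibered by unit $n$-spheres, then there is a continuous map $f \colon S^n \times S^n \to \R^{d-n} \setminus \{0\}$ such that, for all $x,y \in S^n$,
\begin{enumerate}[\upshape (a)]
\item $f(-x,y) = -f(x,y)$,
\item the first coordinate of $f(x,x)$ is positive.
\end{enumerate}
\end{lemma}

\begin{lemma}
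\label{lem:degree}
If such a map exists with $n \geq 1$ and $d \leq 2n+1$, then $d = 2n+1$ and $n \in \{1,3,7\}$.
\end{lemma}

Together the lemmas prove Theorem \ref{thm:main} for $n \geq 1$. For $n=0$ the theorem says only that $d \geq 1$, which is clear.

\begin{proof}[Proof of Lemma \ref{lem:map}]
Put $m = d-n-1$, and choose Euclidean coordinates $\R^d = \R^{n+1} \times \R^m$ in which $S^n \times \{0\}$ is a fiber. Say that a fiber \emph{surrounds} the axis $A = \{0\} \times \R^m$ if its plane meets $A$ transversely, in a single point, at distance less than $1$ from its center. This is an open condition on the center and the plane, and $S^n \times \{0\}$ satisfies it. By continuity and compactness we can therefore fix $\varepsilon > 0$ so that, for every $x \in S^n$, the point $((1+\varepsilon)x,0)$ lies in $E$ and its fiber $F_x$ surrounds $A$.

For $y \in S^n$, the half-space $\{(ry,w) : r \geq 0,\ w \in \R^m\}$ has boundary $A$, so it cuts the plane of $F_x$ in a ray that starts strictly inside $F_x$. Such a ray meets $F_x$ exactly once. Hence there is a unique pair
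\[
g(x,y) = (r,w) \in [0,\infty) \times \R^m \quad \text{with} \quad (ry,w) \in F_x.
\]
The map $g$ is bounded, and its graph is closed because $F_x$ varies continuously, so $g$ is continuous. Define
\[
f(x,y) = g(x,y) - g(-x,y) \in \R \times \R^m.
\]
Then (a) holds. For (b), note that $g(x,x) = (1+\varepsilon,0)$, and write $g(-x,x) = (r,w)$. The fiber $F_{-x}$ has diameter $2$ and contains both $(rx,w)$ and $(-(1+\varepsilon)x,0)$. Thus $r + 1 + \varepsilon \leq 2$, and the first coordinate of $f(x,x)$ is at least $2\varepsilon$.

In particular $F_x \neq F_{-x}$. Distinct fibers are disjoint, so $f$ is nowhere zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
Regard $h = f/|f|$ as a map $S^n \times S^n \to S^{d-n-1} \subset S^n$, and let $(\alpha,\beta)$ be its bidegree. By (a) and (I), $\alpha$ is odd. Hence $h$ is onto $S^n$, which forces $d = 2n+1$. By (b), the map $x \mapsto h(x,x)$ is not onto $S^n$, so $\alpha+\beta = 0$. Thus $\beta$ is odd too, and (II) gives $n \in \{1,3,7\}$.
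\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The linking of fibers, an intermediate step in \cite{AFHP}, can be recovered afterwards. Let $d = 2n+1 \geq 3$, fix $x$, and write $g(-x,y) = (r(y),w(y))$. Here $r(y) > 0$, since $F_{-x}$ misses $A$. The formula
\[
\Phi(ty,u) = \Bigl( \frac{t}{r(y)} - 1,\ u - \frac{t}{r(y)}\, w(y) \Bigr), \qquad t \geq 0,\ y \in S^n,\ u \in \R^n,
\]
defines a continuous map $\R^d \to \R^{n+1}$ with zero set $F_{-x}$. Parametrize $F_x$ by $y$, taking $(t,u) = g(x,y)$. The first coordinates of $\Phi$ and $f(x,y)$ then have the same sign, and the two vectors agree when those coordinates vanish. So the straight-line homotopy between them avoids $0$, and $\Phi|_{F_x}$ has odd degree $\beta$. It follows that the class of $F_x$ in $H_n(\R^d \setminus F_{-x}) \cong \mathbb{Z}$, which is the linking number, is odd.

If $E$ is connected, then so is $E \setminus F$ for each fiber $F$, as $F$ has codimension at least $2$. By continuity, $F$ has the same linking number modulo $2$ with all other fibers. Since this number is symmetric in the two fibers, every two fibers have odd linking number.
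\end{remark}

\section{Examples}
\label{sec:ex}

The first example shows that one extra dimension removes all restrictions on $n$.

\begin{example}
\label{ex:all}
For $v \in \R^{n+1}$ and $0 < \theta < \pi/2$, the set
\[
\{ (y\cos\theta,\ v + y\sin\theta) : y \in S^n \} \subset \R^{n+1} \times \R^{n+1}
\]
is a unit $n$-sphere, because $y \mapsto (y\cos\theta, y\sin\theta)$ is a linear isometric embedding. It lies in the open set $E = \{(z,w) : 0 < |z| < 1\}$. Each $(z,w) \in E$ belongs to exactly one of these spheres, namely the one with
\[
\theta = \arccos |z|, \qquad v = w - z\tan\theta.
\]
These parameters are continuous in $(z,w)$, so $E \subset \R^{2n+2}$ is fibered by unit $n$-spheres.
\end{example}

The second is a local version of the complex, quaternionic, and octonionic examples of \cite[Section 3]{AFHP}. It works for an arbitrary real division algebra.

\begin{example}
\label{ex:div}
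Let $*$ be a bilinear product on $\R^{n+1}$ without zero divisors. Splitting off the first coordinate, write
\[
v * y = (\langle a_v, y \rangle,\ B_v y) \in \R \times \R^n,
\]
where the vector $a_v \in \R^{n+1}$ and the linear map $B_v \colon \R^{n+1} \to \R^n$ depend linearly on $v$. The operator $K_v(z,w) = (-B_v^{T} w, B_v z)$ on $\R^{n+1} \times \R^n$ is skew-symmetric, so
\[
\Psi \colon S^n \times \R^{n+1} \to \R^{2n+1}, \qquad \Psi(y,v) = (a_v,0) + e^{K_v}(y,0),
\]
takes each $S^n \times \{v\}$ to a unit sphere. Its differential at $(y,0)$ sends $(\eta,v)$, where $\eta \perp y$, to $(\eta + a_v, B_v y)$. If this vector vanishes, then $v * y = 0$, so $v = 0$ and $\eta = 0$. Thus $\Psi$ is a local diffeomorphism along the compact set $S^n \times \{0\}$, and it is injective on that set. For a small open ball $U$ about $0$, it therefore maps $S^n \times U$ diffeomorphically onto an open subset of $\R^{2n+1}$, which is fibered by unit $n$-spheres.
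\end{example}

In particular, any proof of Theorem \ref{thm:main} also proves the theorem of Bott--Milnor \cite{BM} and Kervaire \cite{Ke} that such a product exists only if $n+1 \in \{1,2,4,8\}$.

\begin{proof}[Proof of Corollary \ref{cor:min}]
The lower bounds are Theorem \ref{thm:main}. They are attained by Example \ref{ex:div}, applied to $\R$, $\mathbb{C}$, $\mathbb{H}$, and $\mathbb{O}$, and by Example \ref{ex:all}.
\end{proof}

\section{History}

According to \cite[Section 4]{AFHP}, Asimov posed the problem for circles in $\R^3$ around 1970 and found the fibered solid torus some twenty years later. That account also traces the roles of linking and of division algebras to a talk he gave in 1994, and mentions unpublished proofs of his, which we have not seen.

Our argument takes its starting point from the proof of \cite[Lemma 2.2]{AFHP}. The sphere of radius $1+\varepsilon$, the observation that its antipodal points are too far apart to share a fiber, and the use of an antipodal theorem to obtain $d \geq 2n+1$ all come from there. That proof compares fibers in one small transverse disk, which corresponds roughly to fixing our variable $y$. What we add is to let $y$ range over the whole sphere and to evaluate the difference of the two fibers on the diagonal $y=x$, where the diameter bound determines the second degree.

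Passing from a bidegree to a Hopf invariant is the standard way to treat division algebras and parallelizable spheres. One-parameter families of spheres of the form used in Example \ref{ex:all} appear, for a different purpose, in work of Anciaux, Castro, and Romon on Lagrangian submanifolds \cite{ACR}.

\end{document}
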